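\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\ve}{\varepsilon}
\newcommand{\bp}{\mathbf p}

\title{Sparse normal means, least Fisher information\\ and Mallows' conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mallows conjectured in 1978 that the least favorable prior for a normal mean that vanishes with probability $1-\ve$ has a two-sided geometric distribution on a lattice as its non-zero part. We show that the conjecture is false for every $\ve\in(0,1)$, even if the geometric form is required only outside a bounded set. For small $\ve$, we construct the least favorable prior and prove that the conjecture holds at infinity: the atoms approach an arithmetic progression, and their masses a geometric progression, exponentially fast. We apply the construction to find the minimax quadratic risk over $s$-sparse vectors in $\R^d$ to within $o(s)$ as $s/d\to0$, uniformly in $s\ge1$.
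\end{abstract}

\section{Introduction}

Let $X=\theta+Z$, where $Z$ is a standard normal random variable and $\theta\in\R$ is to be estimated under the squared loss. We write $\varphi$ and $\Phi$ for the density and the distribution function of $Z$, and $\bar\Phi=1-\Phi$. To a non-zero finite measure $G$ on $\R$ we associate the marginal density, the Bayes estimator and its risk function:
\[
f_G(x)=\int\varphi(x-t)\,G(dt),\qquad
m_G(x)=\frac{\int t\varphi(x-t)\,G(dt)}{f_G(x)}=x+\frac{f_G'(x)}{f_G(x)},
\]
\[
r_G(\theta)=\E\big(m_G(\theta+Z)-\theta\big)^2 .
\]
For a probability measure $G$, the Bayes risk is
\begin{equation}\label{brown}
B(G)=\int r_G\,dG=1-\int \frac{(f_G')^2}{f_G},
\end{equation}
where the second equality is Brown's identity \cite{Brown}.

Fix $\ve\in(0,1)$. Let $\mathcal G_\ve$ be the set of all priors $G=(1-\ve)\delta_0+\ve H$, where $\delta_t$ is the unit mass at $t$ and $H$ is an arbitrary probability measure. We set
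\[
M(\ve)=\sup_{G\in\mathcal G_\ve}B(G),
\]
and we call $G\in\mathcal G_\ve$ {\it least favorable} if $B(G)=M(\ve)$. By \eqref{brown}, such a prior minimizes the Fisher information among normal distributions contaminated, with probability $\ve$, by an additive noise. The same quantity governs the estimation of sparse vectors. If we observe $Y\sim\mathcal N(\theta,I_d)$ and $|\theta|_0$ counts the non-zero components of $\theta\in\R^d$, then $dM(s/d)$ is the standard upper bound on the minimax risk
\[
\mathcal R(d,s)=\inf_{\hat\theta}\sup_{|\theta|_0\le s}\E_\theta\|\hat\theta-\theta\|^2 .
\]

The problem of finding the least favorable prior was posed by Mallows \cite{Mallows}, who proposed the following answer.

\smallskip
\noindent{\bf Mallows' conjecture.} {\it There exist $h>0$ and $q\in(0,1)$, depending on $\ve$, such that the least favorable $H$ puts masses proportional to $q^{|j|}$ at the points $jh$, $j=\pm1,\pm2,\dots$}
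\smallskip

The problem was studied by Bickel \cite{Bickel} and by Bickel and Collins \cite{BC}. It follows from their work that a least favorable prior exists and is discrete. A variant of the conjecture, in which the lattice is shifted away from the origin, is attributed to Donoho, cf.\ \cite{BC}. The first order asymptotics $M(\ve)\sim2\ve\log(1/\ve)$ as $\ve\to0$, and its consequences for sparse vectors, can be found in \cite{Bickel,DJHS,DJ}. Johnstone \cite{J94} carried the expansion of the minimax risk to the second order and verified that geometric priors are least favorable to the accuracy of his expansion. He considered the conjecture unlikely to be exactly true. We are not aware of a proof or a disproof for any value of $\ve$. We refer to \cite{Jbook} for a general account and to \cite{GWM} for recent work on higher order expansions for sparse vectors.

We proceed as follows. In Section~\ref{sec:false}, we disprove the conjecture and its shifted variant for all $\ve\in(0,1)$. The proof compares a least favorable prior with its own translate. In Section~\ref{sec:small}, we construct the least favorable prior for small $\ve$ and show that its tails are asymptotically geometric. In Section~\ref{sec:sparse}, we use this construction to evaluate $M(\ve)/\ve$ and $\mathcal R(d,s)/s$ up to an additive error that tends to zero.

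\section{Least favorable priors have no geometric tail}\label{sec:false}

\subsection{Optimality conditions}

We start with some facts that are essentially contained in \cite{Bickel,BC}. The short proof is included for completeness.

\begin{proposition}\label{prop:opt}
A prior $G=(1-\ve)\delta_0+\ve H$ is least favorable if and only if
\begin{equation}\label{opt}
r_G(\theta)\le c:=\int r_G\,dH\qquad\text{for all }\theta\in\R .
\end{equation}
There is at most one such prior. It satisfies $|m_G(x)-x|\le\sqrt{2c}$ for all $x$, and $r_G=c$ on the support of $H$. Its support is unbounded from above and has no finite accumulation point.
\end{proposition}

\begin{proof}
Note that $c\le B(G)/\ve<\infty$. If \eqref{opt} holds, then every $G'\in\mathcal G_\ve$ satisfies
\begin{equation}\label{saddle}
B(G')\le\int r_G\,dG'\le(1-\ve)r_G(0)+\ve c=B(G),
\end{equation}
so $G$ is least favorable. Conversely, let $G$ be least favorable. Put $G'=(1-\ve)\delta_0+\ve\delta_\theta$ and $G_t=(1-t)G+tG'$ for $t\in(0,1)$. Then
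\[
B(G)\ge B(G_t)\ge(1-t)B(G)+t\int r_{G_t}\,dG' .
\]
Hence $\int r_{G_t}dG'\le B(G)$. Since $m_{G_t}\to m_G$ pointwise as $t\to0$, Fatou's lemma gives $\int r_G\,dG'\le B(G)$. This is \eqref{opt}.

If $G'$ is also least favorable, there is equality in \eqref{saddle}. Then $m_G$ is Bayes for $G'$, so that $m_{G'}=m_G$. The densities $f_{G'}$ and $f_G$ have the same logarithmic derivative and thus coincide. Therefore $G'=G$.

The function $m_G$ is non-decreasing, since its derivative is the posterior variance. Restricting the expectation to the event $Z\ge0$ or $Z\le0$, according to the sign of $m_G(x)-x$, we get $r_G(x)\ge(m_G(x)-x)^2/2$. This proves the bound on $m_G(x)-x$. It follows that the support of $G$ is unbounded from above and that $r_G$ is real analytic. By \eqref{opt} and continuity, $r_G=c$ on the support of $H$. Finally, $c\ge1$ because the minimax risk over $\theta\in\R$ equals $1$, while $B(G)<1$ by \eqref{brown}. Thus $r_G$ is not constant, and the set $\{r_G=c\}$ has no finite accumulation point.
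\end{proof}

\subsection{Comparison with a translate}

The next lemma shows that the rightmost difference between two priors is visible in their risk functions at all distant points.

\begin{lemma}\label{lem:tail}
Let $G_1,G_2$ be non-zero finite measures such that $|m_{G_i}(x)-x|\le b$ for some $b<\infty$, all $x$ and $i=1,2$. Assume that $G_2-G_1=w\delta_{t_0}+\nu$, where $w>0$ and the signed measure $\nu$ is supported on $(-\infty,t_0-\gamma]$ for some $\gamma>0$. Then $r_{G_2}(\theta)>r_{G_1}(\theta)$ for all $\theta$ large enough.
\end{lemma}

\begin{proof}
We write $f_i,m_i,r_i$ for $f_{G_i},m_{G_i},r_{G_i}$. Since $\int(m_1(x)-t)\varphi(x-t)G_1(dt)=0$, we have
\[
f_2(x)\big(m_1(x)-m_2(x)\big)=\int(m_1(x)-t)\varphi(x-t)\,(G_2-G_1)(dt).
\]
As $x\to\infty$, the atom at $t_0$ contributes $(1+o(1))wx\varphi(x-t_0)$. The contribution of $\nu$ does not exceed, in absolute value,
\[
|\nu|(\R)\sup_{z\ge x-t_0+\gamma}(z+b)\varphi(z)=o\big(x\varphi(x-t_0)\big).
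\]
The inequality $|f_2'/f_2|\le b$ gives $f_2(0)e^{-b|x|}\le f_2(x)\le G_2(\R)$. Hence there exist $x_*>0$ and $C>0$ such that
\begin{equation}\label{diff}
e^{-x^2/2-Cx}\le m_1(x)-m_2(x)\le e^{-x^2/2+Cx},\qquad x\ge x_* .
\end{equation}
We now let $\theta\to\infty$ in the identity
\[
r_2(\theta)-r_1(\theta)=\int\big(m_1(x)-m_2(x)\big)\big(2\theta-m_1(x)-m_2(x)\big)\varphi(x-\theta)\,dx .
\]
The second factor differs from $2(\theta-x)$ by at most $2b$. So the integrand is non-negative on $[x_*,\theta-b]$. By \eqref{diff}, the interval $[\theta/2,\theta/2+1]$ contributes at least $\exp(-\theta^2/4-O(\theta))$. Each of the two remaining half-lines contributes at most $\exp(-\theta^2/2+O(\theta))$ in absolute value. On $(-\infty,x_*)$ this follows from $|m_1-m_2|\le2b$, and on $(\theta-b,\infty)$ from \eqref{diff}. Thus the integral is positive.
\end{proof}

\begin{theorem}\label{th:false}
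Let $\ve\in(0,1)$ and let $G$ be least favorable in $\mathcal G_\ve$. There are no $h>0$, $q>0$ and $t\in\R$ such that
\begin{equation}\label{geom}
G(A+h)=qG(A)\qquad\text{for all Borel sets }A\subset(t,\infty).
\end{equation}
In particular, Mallows' conjecture is false for every $\ve\in(0,1)$.
\end{theorem}

\begin{proof}
Assume \eqref{geom} and define the finite measure $G'(A)=G(A+h)/q$. Then
\[
m_{G'}(x)=m_G(x+h)-h,\qquad r_{G'}(\theta)=r_G(\theta+h).
\]
We have $G'\ne G$. Indeed, equality would force $q=1$, and no probability measure on $\R$ is invariant under a non-zero translation. On the other hand, $G$ and $G'$ coincide on $(t,\infty)$, and their supports have no finite accumulation point by Proposition~\ref{prop:opt}. So there is a largest point at which their masses differ, and it is isolated in the union of the supports. Lemma~\ref{lem:tail} applies, with $b=\sqrt{2c}$, to the pair $(G,G')$ or to the pair $(G',G)$. It yields $r_G(\theta+h)\ne r_G(\theta)$ for all large $\theta$.

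But $G$ has arbitrarily large atoms $\theta$. For such a point, $\theta+h$ is also an atom by \eqref{geom}, and $r_G(\theta+h)=r_G(\theta)=c$ by Proposition~\ref{prop:opt}. This is a contradiction.
\end{proof}

Condition \eqref{geom} is much weaker than the conjecture. It allows for a shift of the lattice, for finitely many exceptional atoms and for several atoms per period. Theorem~\ref{th:false} excludes all these modifications.

\section{The least favorable prior for small $\ve$}\label{sec:small}

Although the tails are never geometric, the next theorem shows that for small $\ve$ they become geometric in the limit.

\begin{theorem}\label{th:small}
For every $\gamma\in(0,1)$ there exists $\ve_0>0$ such that the following holds for $\ve<\ve_0$. The least favorable prior is $G=\sum_{j\in\mathbb Z}w_j\delta_{\theta_j}$, where $0=\theta_0<\theta_1<\cdots$, $\theta_{-j}=-\theta_j$, $w_{-j}=w_j$ and $w_0=1-\ve$. There exist real numbers $h,q,t,\kappa$, depending on $\ve$, such that
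\begin{equation}\label{asympt}
|\theta_j-jh-t|+\Big|\log\frac{w_j}{w_0q^{j}}-\kappa\Big|\le\ve^{\gamma(j+1)},\qquad j=0,1,2,\dots
\end{equation}
Moreover, $h\sim\sqrt{2\log(1/\ve)}$ and $q\sim\ve/2$ as $\ve\to0$.
\end{theorem}

Taking $j=0$ gives $|t|+|\kappa|\le\ve^\gamma$. Thus the prior is close to one of Mallows' form uniformly over all its atoms. By Theorem~\ref{th:false}, the left-hand side of \eqref{asympt} is non-zero for infinitely many $j$.

We prove the theorem by fixing the maximal risk $c=\lambda^2$, solving the equations $r_G(\theta_j)=\lambda^2$, $r_G'(\theta_j)=0$, $j\ge1$, and then checking \eqref{opt}. Throughout, $\lambda$ is large, and $\alpha=\alpha(\lambda)$ is the positive solution of
\begin{equation}\label{alpha}
\varphi(\alpha)=2/\lambda ,
\end{equation}
so that $\alpha\sim\sqrt{2\log\lambda}$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\lambda\to\infty$ and are uniform in all other variables. We denote absolute constants by $C$.

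\subsection{Two neighboring atoms}

As in \cite{J94,Jbook}, we describe two neighboring atoms by their distance $h$ and by the overshoot $a$. The latter is the distance from the right atom to the observation at which the two posterior probabilities are equal. For $p=(\xi,\zeta)$ in the square $Q=[-1,1]^2$, equipped with the maximum norm, we set
\[
h=\lambda+\xi,\qquad a=\alpha+\zeta/\alpha^2 .
\]
If the atoms are $-h$ and $0$, the Bayes estimator is $y\mapsto-hS(h(a-y))$, where $S(z)=1/(1+e^{-z})$. Its risk at the point $u$ equals
\[
V_p(u)=\E\big(u+hS(h(a-u-Z))\big)^2 .
\]
Define
\[
\Psi(p)=\frac1{2\lambda}\big(V_p(0)-\lambda^2,\ \alpha V_p'(0)\big).
\]

\begin{lemma}\label{lem:two}
The map $p\mapsto\Psi(p)-p$ and its first derivatives tend to zero uniformly on $Q$ as $\lambda\to\infty$. For $\lambda$ large enough and $|p|\le1/2$,
\[
V_p''(u)\le-2\ \text{ if }|u|\le1,\qquad V_p(u)\le\lambda^2-1\ \text{ if }1\le|u|\le(\lambda+1)/2 .
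\]
\end{lemma}

\subsection{Effect of the other atoms}

Let $\bp=(p_1,p_2,\dots)$, where $p_j=(\xi_j,\zeta_j)\in Q$, and let $(h_j,a_j)$ correspond to $p_j$. We associate with $\bp$ the probability measure $G=\sum_{j\in\mathbb Z}w_j\delta_{\theta_j}$ such that $\theta_0=0$ and
\begin{equation}\label{param}
\theta_j=-\theta_{-j}=h_1+\dots+h_j,\qquad w_j=w_{-j}=w_{j-1}e^{-h_j^2/2-h_ja_j},\qquad j\ge1 .
\end{equation}
For $j\ge1$, put $\rho_j(u)=r_G(\theta_j+u)$. For $K\ge1$, let $\rho_{j,K}(u)$ be the same quantity with $G$ replaced by its restriction to $\{\theta_{j-K},\dots,\theta_{j+K-1}\}$. Then $\rho_{j,1}=V_{p_j}$. By translation equivariance, $\rho_{j,K}$ depends on $\bp$ only through the $p_l$ with $|l-j|<K$.

\begin{lemma}\label{lem:local}
Let $\eta=\exp(-\lambda^2/2+3\lambda\alpha)$ and let $\lambda$ be large enough. For all $\bp$, all $j,K\ge1$, $|u|\le1$ and $n\in\{0,1,2\}$, the quantity $\partial_u^n(\rho_j-\rho_{j,K})(u)$ and its partial derivative with respect to any $\xi_l$ or $\zeta_l$ are at most $\eta^K$ in absolute value. Furthermore,
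\begin{equation}\label{crude}
\rho_j(u)=V_{p_j}(u)+o(1)\quad\text{and}\quad r_G(u)=u^2+o(1)\qquad\text{for }|u|\le(\lambda+1)/2 .
\end{equation}
\end{lemma}

Lemmas~\ref{lem:two} and~\ref{lem:local} are proved in Appendix~\ref{app:A}.

\subsection{Construction of the prior}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Define $T(\bp)=(T_1(\bp),T_2(\bp),\dots)$ by
\[
T_j(\bp)=p_j-\frac1{2\lambda}\big(\rho_j(0)-\lambda^2,\ \alpha\rho_j'(0)\big).
\]
By Lemma~\ref{lem:local}, $T_j$ is a uniform limit of continuous functions of $\lambda$ and of finitely many $p_l$. It is therefore continuous in $(\lambda,\bp)$ for the product topology.

Lemma~\ref{lem:two} and Lemma~\ref{lem:local} with $K=1$ show that $T_j$ and its derivatives with respect to $p_j$ are $o(1)$. For the derivatives with respect to $p_l$, $l\ne j$, we use Lemma~\ref{lem:local} with $K=|l-j|$. Changing one component at a time, we obtain for large $\lambda$ that $|T_j(\bp)|\le1/2$ and
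\begin{equation}\label{lip}
|T_j(\bp)-T_j(\bp')|\le\frac14|p_j-p_j'|+\sum_{l\ne j}\eta^{|l-j|}|p_l-p_l'| .
\end{equation}
Thus $T$ is a contraction of $Q^{\mathbb N}$ for the supremum distance. From now on, $\bp$ is its unique fixed point. We have
\begin{equation}\label{fixed}
|p_j|\le1/2,\qquad r_G(\theta_j)=\lambda^2,\qquad r_G'(\theta_j)=0,\qquad j\ge1 .
\end{equation}

We next check that $r_G\le\lambda^2$ everywhere. By the two lemmas, $\rho_j$ is concave on $[-1,1]$, so \eqref{fixed} gives $\rho_j\le\lambda^2$ on this interval. For $1\le|u|\le(\lambda+1)/2$, we have $\rho_j(u)\le\lambda^2-1+o(1)$. For $|\theta|\le(\lambda+1)/2$, we have $r_G(\theta)<\lambda^2$ by \eqref{crude}. These cases cover all $\theta\ge0$, and $r_G$ is even. By Proposition~\ref{prop:opt}, $G$ is the least favorable prior for $\ve=\ve(\lambda):=1-w_0$.

The set $Q^{\mathbb N}$ is compact in the product topology and the fixed point is unique, so $\bp$ is continuous in $\lambda$ for this topology. By \eqref{param}, the function $\ve(\lambda)$ is continuous and
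\begin{equation}\label{eps}
\ve(\lambda)=\exp\big(-\lambda^2/2+O(\lambda\alpha)\big).
\end{equation}
Hence every small $\ve$ is of the form $\ve(\lambda)$, with $\lambda\sim\sqrt{2\log(1/\ve)}$ and $\eta=\ve^{1+o(1)}$.

It remains to prove \eqref{asympt}. Let $\bp'=(p_2,p_3,\dots)$. The function $\rho_{j+1,j}$ built from $\bp$ coincides with the function $\rho_{j,j}$ built from $\bp'$. Lemma~\ref{lem:local} then gives $|T_{j+1}(\bp)-T_j(\bp')|\le\eta^j$. Combining this with \eqref{lip}, we find that $\Delta_j=|p_{j+1}-p_j|$ satisfies
\[
\Delta_j\le\eta^j+\frac14\Delta_j+\sum_{l\ne j}\eta^{|l-j|}\Delta_l .
\]
Put $\beta=9\eta$. For $\tau>0$, the number $J=\sup_j\Delta_j/(\beta^j+\tau)$ is finite. Since $\beta^l+\tau\le\beta^{-|l-j|}(\beta^j+\tau)$, we get
\[
J\le1+J/4+2J\sum_{k\ge1}9^{-k}=1+J/2 .
\]
Letting $\tau\to0$ yields $\Delta_j\le2\beta^j$. So $(h_j,a_j)$ has a limit $(h,a)$, and $|h_j-h|+|a_j-a|\le C\beta^j$. We take
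\[
q=e^{-h^2/2-ha},\qquad t=\sum_{i\ge1}(h_i-h),\qquad\kappa=\sum_{i\ge1}\log\frac{w_i}{qw_{i-1}} .
\]
By \eqref{param}, the left-hand side of \eqref{asympt} is at most $C\lambda\beta^{j+1}$, which is smaller than $\ve^{\gamma(j+1)}$ for small $\ve$. Finally, $h\sim\lambda$ and $\ve=2\sum_{j\ge1}w_j\sim2w_1\sim2q$.
\end{proof}

This argument needs the atoms to be far apart, and we have not tried to make $\ve_0$ explicit. We do not know whether the tails are asymptotically geometric for all $\ve\in(0,1)$.

\section{Minimax estimation of sparse vectors}\label{sec:sparse}

We now apply the construction of Section~\ref{sec:small} to the minimax risks. For small $\ve$, let $\Lambda(\ve)$ be the solution $\lambda$ of
\begin{equation}\label{Lambda}
\lambda^2+2\lambda\Big(\alpha+\frac{\bar\Phi(\alpha)}{\varphi(\alpha)}\Big)+4=2\log\frac2\ve ,
\end{equation}
where $\alpha=\alpha(\lambda)$ is defined by \eqref{alpha}. The derivative of the left-hand side in $\lambda$ equals $2\lambda+2\alpha+4\bar\Phi(\alpha)/\varphi(\alpha)>2\lambda$. So the solution is unique, and a change of order $o(1)$ in the right-hand side changes $\lambda^2$ by $o(1)$.

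\begin{theorem}\label{th:risk}
As $\ve\to0$,
\[
M(\ve)=\ve\big(\Lambda^2(\ve)+2+o(1)\big).
\]
As $s/d\to0$, uniformly in the integer $s\ge1$,
\[
\mathcal R(d,s)=s\big(\Lambda^2(s/d)+2+o(1)\big).
\]
The last value is attained by the estimator with components $m_G(Y_i)$, $i=1,\dots,d$, where $G$ is least favorable in $\mathcal G_{s/d}$.
\end{theorem}

The proof can be found in Appendix~\ref{app:B}. With $L=\log(d/s)$, equation \eqref{Lambda} gives $\Lambda^2=2L-(2+o(1))\sqrt{2L\log L}$. This is the known form of the second order expansion, cf.\ \cite{J94,GWM}. Theorem~\ref{th:risk} supplies all further terms of $\mathcal R(d,s)/s$ that do not tend to zero. It also shows that an estimator acting on each coordinate separately is minimax to within $o(1)$ per non-zero component, even for $s=1$.

\appendix

\section{Proofs for Section~\ref{sec:small}}\label{app:A}

\noindent{\bf Proof of Lemma~\ref{lem:two}.}
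For $k=1,2$, let $L_k$ be a random variable with distribution function $S^k$, independent of $Z$. Then $\E e^{|L_k|/2}<\infty$, $\E L_1=0$ and $\E L_2=1$. Define
\[
A_k(h,b)=\E\,S^k(h(b-Z))=\E\,\Phi(b-L_k/h),
\]
so that
\begin{equation}\label{V}
V_p(u)=u^2+2uhA_1(h,a-u)+h^2A_2(h,a-u).
\end{equation}
Let $|h-\lambda|\le1$ and $|b-\alpha|\le2$. For $1\le n\le4$ and all $z$, we have $|\Phi^{(n)}(b-z)|\le C(\alpha+|z|)^{n-1}\varphi(b)e^{b|z|}$. Since $b/h\to0$, Taylor's formula gives, for $n=0,1,2$,
\begin{equation}\label{taylor}
\partial_b^nA_k=\Phi^{(n)}(b)-\frac{k-1}{h}\Phi^{(n+1)}(b)+O\Big(\frac{\alpha^{n+1}\varphi(b)}{\lambda^2}\Big).
\end{equation}
The same bound shows that $\partial_h\partial_b^nA_k=O(\alpha^n\varphi(b)/\lambda^2)$.

At $b=a$, we have
\[
\varphi(a)=\frac2\lambda\exp\Big(-\frac\zeta\alpha-\frac{\zeta^2}{2\alpha^4}\Big),\qquad 1-A_k=O\Big(\frac1{\lambda\alpha}\Big).
\]
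By \eqref{V}, $V_p(0)=h^2A_2$ and $V_p'(0)=2hA_1-h^2\partial_bA_2$. The components of $\Psi$ therefore satisfy
\[
\Psi_1=\xi+O(1/\alpha),\qquad
\Psi_2=\alpha\big(1-\lambda\varphi(a)/2+O(\alpha/\lambda)\big)=\zeta+O(1/\alpha).
\]
Their derivatives are
\begin{align*}
\partial_\xi\Psi_1&=\frac{2hA_2+h^2\partial_hA_2}{2\lambda}\to1,\qquad
\partial_\zeta\Psi_1=\frac{h^2\partial_bA_2}{2\lambda\alpha^2}\to0,\\
\partial_\xi\Psi_2&=\frac{\alpha}{2\lambda}\big(2A_1+2h\partial_hA_1-2h\partial_bA_2-h^2\partial_h\partial_bA_2\big)\to0,\\
\partial_\zeta\Psi_2&=\frac{2h\partial_bA_1-h^2\partial_b^2A_2}{2\lambda\alpha}=(1+o(1))\frac{h^2a\varphi(a)}{2\lambda\alpha}\to1 .
\end{align*}
This proves the first assertion.

For $|u|\le1$ and $b=a-u$, relations \eqref{V} and \eqref{taylor} give
\[
V_p''(u)=2-4h\partial_bA_1+2uh\partial_b^2A_1+h^2\partial_b^2A_2=2-(1+o(1))h^2b\varphi(b).
\]
This tends to $-\infty$, because $\lambda^2\varphi(\alpha+2)=2\lambda e^{-2\alpha-2}\to\infty$.

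Let now $|p|\le1/2$. If $-(\lambda+1)/2\le u\le-1$, then $V_p(u)\le\max(u^2,(u+h)^2)\le(\lambda-1/2)^2$. If $u\ge1$, the inequality $A_2\le A_1$ gives, with $A_1=A_1(h,a-u)$,
\[
V_p(u)\le(1-A_1)u^2+A_1(u+h)^2\le(u+h)^2-h^2(1-A_1).
\]
There are three cases.
\begin{itemize}
\item If $1\le u\le\alpha+1$, then $(u+h)^2\le\lambda^2+3\lambda\alpha$. Also, $h^2(1-A_1)\ge(1+o(1))\lambda^2\bar\Phi(a-1)\ge\lambda e^\alpha/(C\alpha)$, which is of larger order than $\lambda\alpha$.
\item If $\alpha+1\le u\le\lambda/4$, then $a-u\le0$ and $A_1\le1/2$. So $V_p(u)\le(13/16+o(1))\lambda^2$.
\item If $\lambda/4\le u\le(\lambda+1)/2$, then $A_1=o(1)$ and $V_p(u)\le(1/4+o(1))\lambda^2$.
\end{itemize}
In all cases, $V_p(u)\le\lambda^2-1$ for large $\lambda$. \qed

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:local}.}
Let $\pi_i=\pi_i(x)$ be the posterior probability of $\theta_i$ given $X=x$. Put $x_i=\theta_i+a_i$ and $x_{1-i}=-x_i$ for $i\ge1$. By \eqref{param},
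\begin{equation}\label{odds}
\pi_i/\pi_{i-1}=\exp\big((\theta_i-\theta_{i-1})(x-x_i)\big),\qquad x_{i+1}-x_i\ge\lambda-2,\qquad i\in\mathbb Z .
\end{equation}
If $x\in[x_i,x_{i+1}]$, then $|x-\theta_i|\le2\lambda$, and \eqref{odds} gives $\pi_{i\pm k}\le e^{-(k-1)}$ for $k\ge1$. Consequently,
\begin{equation}\label{moment}
\sum_i\pi_i(x)(x-\theta_i)^2\le C\lambda^2\qquad\text{for all }x .
\end{equation}

Fix $j\ge1$ and move the origin to $\theta_j$, by setting $y=x-\theta_j$ and $t_i=\theta_i-\theta_j$. Let $k_i$ be the distance from $i$ to the set $\{j-1,j\}$. Denote by $D(y)=\sum_i\pi_it_i$ the posterior mean, and by $D_K(y)$ the posterior mean for the prior restricted to $\{i:k_i<K\}$. Then $D-D_K=\sum_{k_i\ge K}\pi_i(t_i-D_K)$, and so
\begin{equation}\label{error}
\rho_j(u)-\rho_{j,K}(u)=\sum_{i:\,k_i\ge K}\int\pi_i\,(t_i-D_K)(D+D_K-2u)\,\varphi(y-u)\,dy .
\end{equation}

Let $\partial$ stand for the derivative with respect to some $\xi_l$ or $\zeta_l$ at fixed $y$. The probabilities $\pi_i$ are proportional to $e^{\ell_i}$, where $\ell_i=\log(w_i/w_j)-(y-t_i)^2/2$. By \eqref{param}, $|\partial t_i|\le2$ and $|\partial\ell_i|\le C\lambda+2|y-t_i|$. Moreover,
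\[
\partial\pi_i=\pi_i\Big(\partial\ell_i-\sum_{i'}\pi_{i'}\partial\ell_{i'}\Big),\qquad
\partial D=\sum_i\pi_i\big(\partial t_i+(t_i-D)\partial\ell_i\big).
\]
The second formula also holds for $D_K$, with the restricted posterior. Consider an index $i$ with $k_i\ge K$ and put $U=\lambda k_i+|y|$. Using \eqref{moment} for the full posterior, and the bound $|t_{i'}|\le C\lambda K$ for the atoms of the restricted one, we get
\[
|t_i|+|D|+|D_K|\le CU,\qquad|\partial\pi_i|\le CU\pi_i,\qquad|\partial D|+|\partial D_K|\le CU^2 .
\]
Hence, for $|u|\le1$, the $i$th integrand in \eqref{error} and all its derivatives mentioned in the lemma are bounded by
\begin{equation}\label{dom}
CU^5\pi_i\,\varphi(y-u)\le C(\lambda k_i)^5\,\pi_i\,\big(\varphi(y-2)+\varphi(y+2)\big).
\end{equation}

For any index $i'$ and $v=\pm2$, we have
\[
\int\pi_i\,\varphi(y-v)\,dy\le\int e^{\ell_i-\ell_{i'}}\varphi(y-v)\,dy=\frac{w_i}{w_{i'}}\exp\big((v-t_{i'})(t_i-t_{i'})\big).
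\]
If $i>j$, we take $i'=j$. The logarithm of the right-hand side is then at most
\[
k_i\big(-(\lambda-1)^2/2+2(\lambda+1)\big).
\]
If $i<j-1$, we take $i'=j-1$, and the logarithm is at most
\[
k_i\big((\lambda+1)^2/2+(\lambda+1)(\alpha+1)-(\lambda-3)(\lambda-1)\big).
\]
For large $\lambda$, both expressions are smaller than $k_i(-\lambda^2/2+2\lambda\alpha)$. Thus the series \eqref{error} and the differentiated series converge uniformly, and their sums are bounded by
\[
C\sum_{k\ge K}(\lambda k)^5e^{k(-\lambda^2/2+2\lambda\alpha)}\le\eta^K .
\]

We turn to \eqref{crude}. If $|y|\le3\lambda/4$, then $x_{j-1}+\lambda/5\le x\le x_{j+1}-\lambda/5$. By \eqref{odds}, $\pi_i\le e^{-k_i\lambda^2/6}$, and hence $|D-D_1|\le C\lambda e^{-\lambda^2/6}$. For $|u|\le(\lambda+1)/2$, the event $|u+Z|>3\lambda/4$ has probability at most $2\bar\Phi(\lambda/4-1/2)$. Since $|D(y)-y|\le C\lambda$ by \eqref{moment} and $|D_1|\le\lambda+1$, this event contributes $o(1)$ to both risks. The first relation in \eqref{crude} follows. The second is obtained in the same way, because $|m_G(x)|\le C\lambda e^{-\lambda^2/6}$ for $|x|\le3\lambda/4$. \qed

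\section{Proofs for Section~\ref{sec:sparse}}\label{app:B}

\noindent{\bf Proof of Theorem~\ref{th:risk}.}
Let $G$ be the least favorable prior constructed in Section~\ref{sec:small}, with $\ve=\ve(\lambda)$. In this proof, we write $(h,a)$ for $(h_1,a_1)$, $A_k$ for $A_k(h,a)$, and $\mu$ for $\bar\Phi(\alpha)/\varphi(\alpha)\sim1/\alpha$. Recall that $\ve\sim2w_1$. By \eqref{fixed} and Lemma~\ref{lem:local},
\begin{equation}\label{eqs}
h^2A_2=\lambda^2+O(\eta),\qquad h\,\partial_bA_2=2A_1+O(\eta).
\end{equation}
By \eqref{taylor},
\begin{equation}\label{two}
h^2(A_1-A_2)=(1+o(1))h\varphi(a)=2+o(1).
\end{equation}

We first relate $\lambda$ to $\ve$. Since $1-A_k=O(1/(\lambda\alpha))$, the first equation in \eqref{eqs} gives $h=\lambda+O(1/\alpha)$. Inserting $\partial_bA_2=\varphi(a)(1+a/h+O(\alpha^2/\lambda^2))$ in the second equation, we obtain
\[
\frac{\varphi(a)}{\varphi(\alpha)}=1-\frac\alpha\lambda+O\Big(\frac1{\lambda\alpha}\Big),\qquad\text{so that}\qquad a=\alpha+\frac{1+o(1)}\lambda .
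\]
Using \eqref{taylor} again,
\[
1-A_2=\bar\Phi(a)+\frac{\varphi(a)}h+o(\lambda^{-2})=\bar\Phi(\alpha)+o(\lambda^{-2})=\frac{2\mu}\lambda+o(\lambda^{-2}).
\]
Therefore $h^2=\lambda^2+2\lambda\mu+o(1)$ and $h=\lambda+\mu+o(1/\lambda)$. It follows that
\[
2\log(2/\ve)+o(1)=2\log(w_0/w_1)=h^2+2ha=\lambda^2+2\lambda(\alpha+\mu)+4+o(1).
\]
Comparison with \eqref{Lambda} shows that $\lambda^2=\Lambda^2(\ve)+o(1)$.

Next, $M(\ve)=w_0r_G(0)+\ve\lambda^2$. Since $w_0\varphi(x)=w_1\varphi(x-h)\pi_0/\pi_1$, we have
\[
w_0r_G(0)=2w_1\int_0^\infty m_G^2(x)\,\frac{\pi_0}{\pi_1}\,\varphi(x-h)\,dx .
\]
Here $m_G(x)=\sum_{i\ge1}\theta_i\pi_i(1-e^{-2\theta_ix})$. If $|x-h|\le3\lambda/4$, then \eqref{odds} gives $m_G(x)=(1+o(1))h\pi_1$ and $\pi_0+\pi_1=1-o(1)$. On this interval,
\[
m_G^2(x)\pi_0/\pi_1=(1+o(1))h^2S(1-S),\qquad\text{where }S=S(h(a+h-x)).
\]
For all $x\ge0$, we have $m_G^2(x)\pi_0/\pi_1\le C(\lambda+x)^2$. Indeed, $0\le m_G\le C\lambda\pi_1$ on $[0,x_2]$, while for $x>x_2$ we use $\pi_0\le\pi_1$ and \eqref{moment}. So the region $|x-h|>3\lambda/4$ contributes $o(1)$ to the integral. By \eqref{two}, $w_0r_G(0)=\ve(2+o(1))$. This proves the formula for $M(\ve)$.

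For $\ve=s/d$, the estimator with components $m_G(Y_i)$ has risk at most $(d-s)r_G(0)+s\lambda^2=dM(s/d)$ whenever $|\theta|_0\le s$. This is the required upper bound on $\mathcal R(d,s)$.

For the lower bound we use a block prior, cf.\ \cite[Chapter 8]{Jbook} and \cite[Section 2.1]{BMNT}. Let $N=\lfloor d/s\rfloor$, and let $\lambda,h,a$ correspond to $\ve=1/N$. Then $\lambda^2=\Lambda^2(s/d)+o(1)$ and $W:=e^{h^2/2+ha}\sim2N$. Take $s$ disjoint blocks of $N$ coordinates. In each block, independently, let $\theta$ be uniform on the $2N$ vectors $\pm he_1,\dots,\pm he_N$, where the $e_i$ are the canonical basis vectors. Set the remaining coordinates to zero. The Bayes risk is additive over the blocks, so $\mathcal R(d,s)\ge sB_N$, where $B_N$ is the Bayes risk in one block.

If $\hat\theta$ is the posterior mean in a block, then $B_N=h^2-\E\langle\theta,\hat\theta\rangle$. By symmetry, we may compute the expectation under $\theta=he_1$. We have $\langle\theta,\hat\theta\rangle\le h^2\pi$, where $\pi$ is the posterior probability of $he_1$. The posterior probability of $\pm he_i$ is proportional to $e^{h(\pm Y_i-h-a)}$. Put $Z=Y_1-h$ and
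\[
\Sigma=\sum_{i=2}^NU_i,\qquad U_i=e^{h(|Y_i|-h-a)}\mathbf 1(|Y_i|\le h+a).
\]
Then $\Sigma$ is independent of $Z$, and
\begin{equation}\label{block}
B_N\ge h^2\,\E(1-\pi)\ge h^2\,\E\frac{\Sigma}{\Sigma+e^{h(Z-a)}} .
\end{equation}
Direct integration gives
\[
\E U_i=\frac{2(\Phi(a)-\Phi(-h))}W,\qquad
\E U_i^2\le\frac{2e^{h^2}\bar\Phi(h-a)}{W^2}\le\frac{2\varphi(a)}{W(h-a)} .
\]
Thus $\E\Sigma\to1$ and $\sum_i\E U_i^2\le C/\lambda^2$. The $U_i$ are independent and non-negative, and $e^{-z}\le1-z+z^2/2$ for $z\ge0$. The Chernoff bound therefore yields
\[
\mathbf P\big(\Sigma\le\E\Sigma-\lambda^{-1/2}\big)\le\exp\Big(-\frac{1}{2\lambda\sum_i\E U_i^2}\Big)\le e^{-\lambda/C}.
\]
Hence $\Sigma\ge e^{-\tau}$ with probability at least $1-e^{-\lambda/C}$, for some deterministic $\tau=o(1)$. From \eqref{block}, \eqref{taylor}, \eqref{eqs} and \eqref{two}, we conclude that
\[
B_N\ge(1-e^{-\lambda/C})\,h^2A_1(h,a-\tau/h)=h^2A_1+o(1)=\lambda^2+2+o(1).
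\]
This matches the upper bound. \qed

\end{document}
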